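# Optimality of Random Near-Regular Designs in Sparse Quantum Erasure Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum memory that loses each qubit independently with probability $p<1/2$ can store information at any rate below $1-2p$. The cost of operating such a memory depends on the weight of its checks. Delfosse and Zémor (2013) proved that a rate within $\epsilon$ of capacity requires weight at least $\log(1/\epsilon)/\log(1/(1-p))-O(1)$. Recent constructions approach capacity with weights bounded in terms of $\epsilon$, but whether this lower bound can be met has remained open.

We show that it can be met, up to an additive $O(\log\log(1/\epsilon))$, for every $p\in(0,1/2)$. The code is the hypergraph product of two random near-regular graphs, followed by a sparse layer of random CNOT gates. The result carries a principle of Li, Niu, Wei and Xu (2026) from flexibility networks to quantum codes: with even degrees and dispersed edges, isolated nodes are the only loss that matters to leading order.

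## 1 Introduction

A stabilizer code protects quantum data through a fixed list of commuting checks. The *weight* of a check is the number of qubits on which it acts, and heavier checks are harder to measure. Since the checks are chosen before it is known which qubits will be lost, code design is a sparse design problem under uncertainty.

For the erasure channel the benchmark is known. With unrestricted checks, the best rate is $1-2p$ (Bennett, DiVincenzo and Smolin, 1997). We ask for the least weight $w^*(p,\epsilon)$ at which stabilizer codes of rate at least $1-2p-\epsilon$ can have vanishing error probability.

Li, Niu, Wei and Xu (2026) answer the analogous question for matching networks under random node deletion. Isolated nodes give a lower bound on the degree. Random regular graphs attain it, because larger bottlenecks contribute only lower-order loss. We apply this idea to quantum codes, which their paper does not consider.

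### 1.1 Related Work

**Sufficient designs.** Lloyd, Shor and Thompson (2019) approach capacity for $0.33<p<1/2$ with weight polylogarithmic in the length. Tremblay, Duclos-Cianci and Kourtis (2023) give numerical evidence for sparse codes near capacity. The closest results are those of Mittal, Srivastava, Tulsiani and Wootters (2026) and Pfister, Sprumont and Zémor (2026). Both approach capacity with weight bounded by a constant depending on $\epsilon$. The former also reach the hashing bound for Pauli channels, and the latter decode in linear time. We know of no earlier construction whose weight matches the lower bound to leading order.

**Optimal designs.** For classical erasures, the tradeoff between check density and gap to capacity is well understood (Sason and Urbanke, 2003). Delfosse and Zémor (2013) proved the quantum lower bound. The classical constructions do not transfer directly, since independently chosen sparse checks do not commute.

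**Methods.** We use the hypergraph product of Tillich and Zémor (2014) and a variant of the ensemble of Gallager (1963). Our rank estimate adapts the cavity scheme of Aizenman, Sims and Starr (2003) and the pinning argument of Montanari (2008), which Coja-Oghlan et al. (2023) applied to sparse matrices. Our counting arguments draw on Sapozhenko (1987) and Kovalev and Pryadko (2013). Random circuits were used as erasure encoders by Gullans et al. (2021).

### 1.2 Achieving Optimal Sparsity

Write $q=1-p$. We prove that for every $p\in(0,1/2)$, as $\epsilon\to0$,

$$
\frac{\log(1/\epsilon)}{\log(1/q)}-O(1)\;\le\; w^*(p,\epsilon)\;\le\;\frac{\log(1/\epsilon)+O(\log\log(1/\epsilon))}{\log(1/q)}. \tag{1}
$$

The left inequality is due to Delfosse and Zémor. The right inequality is our contribution.

### 1.3 Organization of the Paper

Section 2 gives the model and an outline of the argument. Section 3 defines the design and derives (1) from three properties of the product code. Section 4 concludes. Appendices A and B prove the three properties.

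## 2 Model and Overview of Main Results

All linear algebra is over $\mathbb F=\mathbb F_2$. We write $|x|$ for Hamming weight and $H[I,J]$ for a submatrix. A *random set of density $f$* contains each element independently with probability $f$.

A CSS code on $N$ qubits is a pair of matrices $M,M'$ with $N$ columns and $MM'^{\top}=0$. Their rows are the checks, and the rate is $1-(\operatorname{rank}M+\operatorname{rank}M')/N$. Call the vectors in $\ker M$ *cycles* and those in the row space of $M'$ *boundaries*. The *mirror* of a statement is obtained by exchanging $M$ and $M'$.

The erased set $E$ is random with density $p$. It is correctable if and only if every cycle supported on $E$ is a boundary and the mirror statement holds (Delfosse and Zémor, 2013). In that case Gaussian elimination decodes it.

Constants $c>0$ and those in $O(\cdot)$ depend only on $p$, and $c$ may decrease from line to line. The weight $w$ is large in terms of $p$, and the length then tends to infinity. The symbols $o(\cdot)$ and $\Omega(\cdot)$ refer to this last limit and may depend on $w$.

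### 2.1 Erasures and the Node-Deletion Connection

Delete the unerased qubits from the bipartite graph of checks and qubits. A check of weight $d$ becomes isolated with probability $q^d$, and its outcome then says nothing about the error. By Jensen's inequality, equal weights minimize the expected number of such wasted checks. This is the mechanism that Li et al. identify for supply nodes.

The quantity that plays the role of unmatched demand is the nullity
$$\kappa(M,E)=\dim\{x\in\ker M:\operatorname{supp}x\subseteq E\}.$$
Changing one element of $E$ changes $\kappa$ by at most one, so McDiarmid's inequality applies to it.

### 2.2 Summary of Main Results and Design Implications

Theorem 3.4 gives codes of weight $w$ whose gap to capacity is $w^{O(1)}q^w$. The commutation constraint therefore costs at most a polynomial factor over the isolated-check bound.

Regularity supplies the base $q$: Poisson weights of mean $w$ would isolate the larger fraction $e^{-pw}$ of the checks. Dispersion is supplied at two scales, by the random factors of the product and by the final gates.

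### 2.3 Key Proof Ideas

Following Li et al., we separate obstructions by size. Rank over $\mathbb F_2$ has no min-cut formula, so each size needs its own argument.

**Large bottlenecks.** A subspace form of Hall's condition shows that, at the critical erasure density, the product has nullity at most $w^{-200}N$.

**Small bottlenecks.** Low-weight cycles on the erased set are boundaries. Low-weight dependencies among the qubits, or among the checks, span only $w^{O(1)}q^wN$ dimensions.

**Closing the gap.** While the nullity exceeds this level, both kinds of dependency must have large support. A random CNOT gate then raises the rank with probability $w^{-O(1)}$. The initial nullity is so small that the gates needed to remove the excess add at most one to the weight of any check.

## 3 Sparse Code Design

### 3.1 Lower Bound for Any Design

**Theorem 3.1 (Delfosse and Zémor, 2013).** *If a family of stabilizer codes has rate at least $R$, generators of weight at most $w$, and vanishing error probability at erasure probability $p$, then*
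$$R\le(1-2p)\frac{1-q^{w-1}}{1-(1-2p)q^{w-1}}.$$

The gap to capacity is thus at least $2p(1-2p)q^{w-1}$, which gives the left side of (1).

### 3.2 Optimality of Random Near-Regular Designs

Let $\epsilon=w^{C_0}q^w$ and $\mu=K\log w$, where $C_0$ and $K$ are large constants depending only on $p$. Given $n$, let $m<n$ be the largest integer with $mn/(n^2+m^2)\le p+\epsilon/2$. Set
$$N=n^2+m^2,\qquad \alpha=\frac mn,\qquad p_*=\frac{mn}{N},\qquad \chi=\frac{p_*}{\alpha}=\frac1{1+\alpha^2}.$$
Then $1-\chi=\alpha p_*$, and $p+\epsilon/3\le p_*<1/2$ for large $n$. Also, $\alpha$ is bounded away from $0$ and $1$ in terms of $p$. We use four small parameters:
$$\gamma=w^{-10},\qquad\eta=w^{-60},\qquad\xi=w^{-63},\qquad\delta=w^{-200}.$$
Let $k$ be the largest multiple of 6 with $k(1+\alpha)^2/\alpha+8\mu/\alpha\le w-5$. Thus $k\ge cw$.

**Definition 3.2 (Near-regular matrix).** The random $m\times n$ matrix $H=Q+\bar P$ records, modulo 2, the edges of two independent layers joining rows to columns.

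- *Regular layer $Q$.* Split the rows into $k$ strips of nearly equal size. For each strip, choose a uniformly random map from the columns to the strip, with prescribed fibre sizes that differ by at most one. Join each column to its image. Do the same with rows and columns exchanged. All $2k$ maps are independent.
- *Poisson layer $\bar P$.* In $P$, every position independently receives $\mathrm{Pois}(\mu/m)$ edges. Obtain $\bar P$ by deleting all edges at rows or columns that have more than $4\mu/\alpha$ edges.

In $Q$, each row has $k+k/\alpha$ edges and each column has $k+\alpha k$, up to an error of 2. Hence any row weight plus any column weight of $H$ is at most $w-1$. By the Poisson tail bound, the expected number of deleted edges is at most $e^{-c\mu}n$.

**Definition 3.3 (The code).** Take independent copies $H_1,H_2$ of $H$. The qubits are the entries of a pair $(A,B)\in\mathbb F^{n\times n}\times\mathbb F^{m\times m}$. The *product code* is
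$$M(A,B)=H_1A+BH_2,\qquad M'(A,B)=AH_2^\top+H_1^\top B.$$

Next draw $g=\lfloor\xi N\rfloor$ independent uniform ordered pairs $(u,v)$ of qubits. Process them in order. Accept a pair if $u\ne v$ and neither qubit equals, or shares a check of the product code with, a qubit of an earlier accepted pair. For each accepted pair, add column $v$ of $M$ to column $u$, and add column $u$ of $M'$ to column $v$. This is a CNOT gate. The final code is $(\widetilde M,\widetilde M')$.

The boundaries of the product code are the pairs $(TH_2,H_1T)$ with $T\in\mathbb F^{n\times m}$, and $M$ annihilates them. Transposing $A$ and $B$ and exchanging $H_1$ with $H_2$ exchanges $M$ with $M'$. Mirror statements therefore follow by symmetry.

**Theorem 3.4.** *Fix $p\in(0,1/2)$. For all sufficiently large $w$, and then all sufficiently large $n$, the code of Definition 3.3 has the following properties with probability at least $1-1/w$.*

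1. *Every check has weight at most $w$, and every qubit lies in $O(w)$ checks.*
2. *The rate is at least $1-2p-w^{C_0}q^w$.*
3. *The erased set is uncorrectable with probability $e^{-\Omega(\sqrt N)}$.*

For a small target gap $\epsilon'$, take
$$w=\left\lceil\frac{\log(1/\epsilon')+(C_0+1)\log\log(1/\epsilon')}{\log(1/q)}\right\rceil.$$
Then $w^{C_0}q^w\le\epsilon'$, which gives the right side of (1).

### 3.3 Key Connectivity Properties

Call a vector *light* if its weight is at most $\eta N$.

**Lemma 3.5.** *With probability $1-O(\delta)$, the matrices $H_1,H_2,M,M'$ have full row rank, and the product code satisfies the following statements and their mirrors.*

**(a)** *If $E$ has density $p_*$, then $\mathbb E\,\kappa(M,E)\le\delta N$.*

**(b)** *If $E$ has density $p_*+3\xi$, then with probability $1-e^{-\Omega(n)}$ every light cycle supported on $E$ is a boundary.*

**(c)** *If $E$ has density $q+3\xi$, then the light boundaries supported on $E$ span a space of expected dimension at most $w^{O(1)}q^wN$.*

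Part (a) is proved in Appendix A and the rest in Appendix B. For the remainder of this section, fix $H_1,H_2$ with these properties.

We first record how the gates act. Let $\Lambda_t=I+\sum e_ve_u^\top$, where the sum is over the pairs accepted in the first $t$ draws. These pairs are disjoint, so $\Lambda_t^2=I$. The matrices after $t$ draws are $M_t=M\Lambda_t$ and $M'\Lambda_t^\top$, and they again form a CSS code.

A vector $x$ is a cycle (or boundary) of this code exactly when $\Lambda_tx$ is a cycle (or boundary) of the product code. Both $\Lambda_t$ and $\Lambda_t^\top$ at most double the weight, and they change only coordinates in the set $D$ of drawn qubits.

Except with probability $e^{-\Omega(N)}$, the set $D$ can be coupled inside a random set of density $3\xi$. To see this, extend the draws to $\mathrm{Pois}(3\xi N)$ uniform qubits. Thus (b) and (c) apply to the union of $D$ with an independent set of density at most $p_*$ and $q$, respectively.

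**Proposition 3.6.** *There is a constant $C_1$, depending only on $p$, such that $\mathbb E\,\kappa(\widetilde M,E)\le w^{C_1}q^wN$. Here $E$ has density $p_*$, and the expectation is over $E$ and the gates.*

*Proof.* Give $E$ a density $f$ chosen uniformly from $[p_*-N^{-1/2},p_*]$. This changes the expectation by at most $\sqrt N$. Let $\kappa_t=\kappa(M_t,E)$. Each draw changes $\kappa_t$ by at most one. Call a decrease a *gain* and an increase a *loss*.

*Losses are rare.* Let $h_u$ denote the columns of $M_t$, and let $Z_{uv}$ be the span of the columns in $E\setminus\{u,v\}$. A loss at $(u,v)$ requires $h_u\notin Z_{uv}$ and $h_u+h_v\in Z_{uv}$. For fixed $M_t$, put $\rho(f)=\mathbb E\operatorname{rank}M_t[\cdot,E]$. Differentiating twice gives
$$-\rho''(f)=\sum_{u\ne v}\mathbb P\{h_u\notin Z_{uv},\ h_u+h_v\in Z_{uv}\}. \tag{2}$$
Since $0\le\rho'\le N$, the average of (2) over $f$ is at most $N^{3/2}$. Each draw is therefore a loss with probability at most $N^{-1/2}$. The expected number of losses is at most $\sqrt N$.

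*Large supports produce gains.* Let $\mathcal S_t$ be the union of the supports of the vectors of $\ker M_t$ supported on $E$. Let $\mathcal T_t$ be the set of $v$ for which $h_v$ lies outside the span of the erased columns.

An accepted pair in $\mathcal S_t\times\mathcal T_t$ is a gain, because it replaces a redundant erased column by one outside the span. At most $2\xi N(1+2w^2)\le\eta N/4$ qubits are excluded by earlier gates.

Call time $t$ *active* if both $|\mathcal S_t|$ and $|\mathcal T_t|$ exceed $\eta N/2$. Given $E$ and the past, the draw after an active time is a gain with probability at least $\eta^2/16$. By Azuma's inequality, the event that all times $t<g$ are active but there are at most $3\delta N$ gains has probability $e^{-\Omega(N)}$. Here we use that $\eta^2\xi$ is much larger than $\delta$.

On the other hand, the number of gains is at most $\kappa_0$ plus the number of losses. By Lemma 3.5(a) and McDiarmid's inequality, this is at most $3\delta N$ with probability $1-o(1)$. Hence some time is inactive with probability $1-o(1)$.

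*An inactive time has small nullity.* Let $X$ be the dimension of the span of the light boundaries supported on $E\cup D$. Let $X'$ be the corresponding dimension for light vectors in the row space of $M$ supported on $E^c\cup D$. By Lemma 3.5(c) and its mirror, $\mathbb E[X+X']\le w^{O(1)}q^wN$.

If $|\mathcal S_t|\le\eta N/2$, then $\Lambda_t$ maps each kernel vector supported on $E$ to a light cycle supported on $E\cup D$. Outside the exceptional event of Lemma 3.5(b), these are all boundaries. Thus $\kappa_t\le X$.

Suppose instead that $|\mathcal T_t|\le\eta N/2$. The vectors in the row space of $M_t$ that vanish on $E$ are supported on $\mathcal T_t$. They form a space of dimension $mn-|E|+\kappa_t$. The map $\Lambda_t^\top$ sends them to light vectors in the row space of $M$ supported on $E^c\cup D$. Thus $\kappa_t\le X'+|E|-mn$.

After an inactive time, the nullity can grow only through losses. So with probability $1-o(1)$,
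$$\kappa_g\le X+X'+\big||E|-mn\big|+\#\{\text{losses}\}.$$
The last two terms have expectation $O(\sqrt N)$, since $p_*N=mn$. As $\kappa_g\le N$ always, the proposition follows. ∎

### 3.4 Proof of Theorem 3.4

A check of the product code has weight at most $w-1$. It meets at most one accepted pair, so the gates add at most one to its weight. Each new column is a sum of at most two old columns. The rate is $1-2mn/N=1-2p_*\ge1-2p-\epsilon$. This proves parts 1 and 2.

Put $\bar\kappa=w^{C_1+2}q^w$. By Markov's inequality, with probability at least $1-2w^{-2}-o(1)$ the gates satisfy the following two statements and their mirrors.

- For $E_*$ of density $p_*$, we have $\mathbb E\,\kappa(\widetilde M,E_*)\le\bar\kappa N$.
- For $E$ of density $p$, with probability $1-e^{-\Omega(n)}$ every light cycle of the product code supported on $E\cup D$ is a boundary.

Fix such gates. By McDiarmid's inequality, $\kappa(\widetilde M,E_*)\le2\bar\kappa N$ with probability $1-e^{-\Omega(N)}$.

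Generate $E$ by keeping each element of $E_*$ with probability $p/p_*\le e^{-\epsilon/2}$. The probability that some kernel vector of weight above $\eta N/2$ remains supported on $E$ is at most
$$2^{2\bar\kappa N}e^{-\epsilon\eta N/4}.$$
With $C_0=C_1+63$, this is $e^{-\Omega(N)}$.

Every remaining kernel vector $x$ has weight at most $\eta N/2$. Then $\Lambda_gx$ is a light cycle of the product code supported on $E\cup D$, and so is a boundary. Hence $x$ is a boundary of the final code. The mirror argument completes the proof of part 3. ∎

## 4 Conclusion and Future Directions

Isolated checks determine, to leading order, the weight needed to approach the quantum erasure capacity. Three questions remain open here. The first is whether the $\log\log(1/\epsilon)$ term in (1) can be removed. The second is whether the same weight is compatible with linear-time decoding and error probability $e^{-\Omega(N)}$. The third is the sharp weight for Pauli noise, where entropy would have to replace rank.

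## Appendix A. Proofs for Large Bottlenecks

The constants $c$ in this appendix do not depend on $K$. We choose $K$ last, so that all terms of the form $e^{-c\mu}$ are at most $\delta^2$.

### A.1 A Hall Condition for Subspaces

Let $V$ be a nonzero finite-dimensional space. For any space $S$, write $\|S\|=\dim S/\dim V$. Let $W$ and $U$ be random subspaces of $V$. Attach independent copies $W_i$ to the rows and $U_j$ to the columns of $H$, and define
$$\mathcal K(H)=\Big\{x\in\bigoplus_iW_i:\ \sum_iH_{ij}x_i\in U_j\text{ for all }j\Big\}.$$

For $S\subseteq V$, put $a(S)=\mathbb E\|S\cap W\|$ and $b(S)=\mathbb E\|(S+U)/U\|$. Call $(W,U)$ *$(c_0,\delta_0)$-stable*, where $0<c_0\le1$, if $a(V)\ge c_0$ and
$$b(S)\ge\alpha a(S)+c_0\min\{\|S\|,1-\|S\|\}-\delta_0\qquad\text{for all }S\subseteq V. \tag{3}$$
When the unknowns are confined to $S$, this says that equations outnumber unknowns, up to $\delta_0$. The notion is modeled on the stability of King (1994).

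**Proposition A.1.** *If $(W,U)$ is $(c_0,\delta_0)$-stable, then*
$$\mathbb E\|\mathcal K(H)\|\le(\delta_0+e^{-c\mu}+o(1))\,n.$$
*Here $c$ depends only on $c_0$ and $p$, and the $o(1)$ is uniform in $V,W,U$.*

*Proof.* Steps 1–3 treat the matrix $P$. Step 4 adds the regular layer.

**Step 1: Interpolation and pinning.** Consider the following system with parameters $\sigma,\tau,\zeta$. Each row is present with probability $\sigma$, and an absent row has $W_i=0$. There are $\mathrm{Pois}(\tau n)$ constraints, each with its own copy of $U$ and with $\mathrm{Pois}(\zeta)$ independent uniform row indices. Let $\mathcal K$ be the solution space and $\Phi=\mathbb E\|\mathcal K\|/n$.

For a function $f$ of the system, let $f^{(i)}$ be its value when row $i$ is made absent. Then
$$\sigma\partial_\sigma\mathbb Ef=\sum_i\mathbb E[f-f^{(i)}].$$
From now on take $\sigma=\tau e^{-\theta}$, with $\theta$ uniform on $[0,n^{-1/2}]$ and included in all expectations. Throughout, $\tau$ is bounded below and $\zeta$ is bounded above independently of $n$. Integrating over $\theta$ gives
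$$\sum_i\mathbb E[f-f^{(i)}]\le\ell\sqrt n\qquad\text{whenever }0\le f\le\ell. \tag{4}$$

Let $L_i$ be the projection of $\mathcal K$ to coordinate $i$, and $\mathcal K_I$ its projection to a tuple $I$ of coordinates. Put
$$\operatorname{dep}(I)=\sum_{i\in I}\|L_i\|-\|\mathcal K_I\|\ge0.$$
For $f=\|\mathcal K_I\|$ we have $f-f^{(i)}=\operatorname{dep}(I,i)-\operatorname{dep}(I)$. By (4) and induction, a uniform $\ell$-tuple satisfies
$$\mathbb E\operatorname{dep}(I)\le\ell^2\sqrt n/m. \tag{5}$$

Given the system, let $S_t=\sum_{i\in I}L_i$, where $I$ consists of $\mathrm{Pois}(t/\sigma)$ uniform indices. Write $\mathbb E^*$ for expectation over $I$ alone, and define
$$\omega=\frac1{\sigma m}\sum_i\|L_i\|,\qquad F(t)=\mathbb E^*b(S_t),\qquad s(t)=\mathbb E^*\|S_t\|,\qquad \hat a(S)=\frac1{\sigma m}\sum_i\|S\cap W_i\|.$$
We have $F'(t)=\frac1{\sigma m}\sum_i\mathbb E^*[b(S_t+L_i)-b(S_t)]$, and similarly for $s$. By submodularity, $F$ and $s$ are nondecreasing and concave.

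A new constraint with indices $I$ lowers $\|\mathcal K\|$ on average by $b(\tilde S)$, where $\tilde S=\{\sum_{i\in I}x_i:x\in\mathcal K\}$. This space lies in $\sum_{i\in I}L_i$ with normalized codimension at most $\operatorname{dep}(I)$. Differentiating the Poisson intensities and using (5), we get, with $\lambda=\sigma\zeta$ and after averaging over $\theta$,
$$\sigma\partial_\sigma\Phi=\alpha\,\mathbb E[\sigma\omega],\qquad\partial_\tau\Phi=-\mathbb EF(\lambda)+o(1),\qquad\partial_\zeta\Phi=-\tau\,\mathbb E[\sigma F'(\lambda)]+o(1). \tag{6}$$

We also need that
$$e_*=\sup_{t\le\mu}\mathbb E^*|\hat a(S_t)-a(S_t)|$$
has expectation $o(1)$. Comparing Poisson laws gives $e_*\le e^{\mu/\sigma}\,\mathbb E^*|\hat a(S_\mu)-a(S_\mu)|$. Put $Z_i=\|S_\mu\cap W_i\|-\sigma a(S_\mu)$. It suffices to show $\mathbb E[Z_iZ_{i'}]=o(1)$ for independent uniform $i,i'$.

Making rows $i$ and $i'$ absent replaces $S_\mu$ by a subspace of normalized codimension at most $\sum_{h\in I}\operatorname{dep}(h,i,i')$. This has expectation $o(1)$ by (5). For $i\ne i'$, the new subspace is independent of $W_i$ and $W_{i'}$, so the corresponding product has mean zero. This proves the claim.

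**Step 2: A drift inequality.** Put $C=4/c_0^2$. Suppose that $\mu/3\le\lambda\le\mu$ and that at most $2\sigma m$ rows are present. We claim that
$$\Psi:=\alpha\omega-F(\lambda)+(\lambda-C)F'(\lambda)\le\delta_0+e_*+e^{-c\mu}. \tag{7}$$
Let $l(S)=\frac1{\sigma m}\sum_i\|S\cap L_i\|$. Then $l(S)\le\min\{\hat a(S),\omega\}$ and $\mathbb E^*l(S_t)=\omega-s'(t)$. We will also use $b(V)-b(S)\le1-\|S\|$.

*Case 1: $\omega\le a(V)/2$.* Put $c_1=\alpha c_0/4$. If $\|S\|\le1-c_1$, then (3) gives $b(S)\ge\alpha a(S)+c_0c_1\|S\|-\delta_0$. Otherwise,
$$b(S)\ge b(V)-c_1\ge\alpha\omega+c_1-\delta_0.$$
In both cases,
$$b(S)\ge\alpha l(S)+c_0c_1\|S\|-\delta_0-|\hat a(S)-a(S)|.$$
Take $S=S_C$ and average. Concavity gives $\alpha s'(C)\le\alpha s(C)/C=c_0c_1s(C)$, so $F(C)\ge\alpha\omega-\delta_0-e_*$. Concavity of $F$ gives $\Psi\le\alpha\omega-F(C)$, and (7) follows.

*Case 2: $\omega>a(V)/2$.* Put $c_2=c_0/8$, $c_3=c_0c_2/8$ and $y(t)=1-s(t)$. At least $(\omega-2c_2)\sigma m\ge c_0\sigma m/4$ rows have $\|L_i\|\ge c_2$. Hence $\|S_t\|<c_2$ with probability at most $e^{-c_0t/4}$. Otherwise $\min\{\|S_t\|,1-\|S_t\|\}\ge c_2(1-\|S_t\|)$. So (3) yields
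$$F(t)\ge\alpha\omega-s'(t)+8c_3y(t)-e^{-c_0t/4}-\delta_0-e_*.$$

Let $t\in[c_3\lambda,2c_3\lambda]$. By concavity, $\Psi\le\alpha\omega-F(t)+tF'(\lambda)$. Also $(\lambda-t)F'(\lambda)\le b(V)-F(t)\le y(t)$, so $tF'(\lambda)\le4c_3y(t)$. Therefore
$$\Psi\le s'(t)-4c_3y(t)+e^{-c_0t/4}+\delta_0+e_*.$$
Finally,
$$\int_{c_3\lambda}^{2c_3\lambda}e^{4c_3t}\big(s'(t)-4c_3y(t)\big)\,dt=-\Big[e^{4c_3t}y(t)\Big]_{c_3\lambda}^{2c_3\lambda}\le e^{4c_3^2\lambda}.$$
So some $t$ in this interval has $s'(t)-4c_3y(t)\le4c_3/(e^{4c_3^2\lambda}-1)$. This proves (7).

**Step 3: Integration.** For $u\in[-\mu/(2C),0]$, take $\tau=e^u$ and $\zeta=(\mu+Cu)e^{-u}$. Then $\lambda\in[\mu/3,\mu]$. At most $2\sigma m$ rows are present with probability $1-o(1)$. By (6) and (7),
$$\frac{d\Phi}{du}=\tau\,\mathbb E\Psi+o(1)\le e^u(\delta_0+e^{-c\mu})+o(1).$$
Initially $\Phi\le e^{-\mu/(2C)}$, so $\Phi\le\delta_0+e^{-c\mu}+o(1)$ at $u=0$. The system there differs from that of $P$ by $O(\sqrt n)$ rows and constraints in expectation. Each of these changes $\|\mathcal K\|$ by at most one.

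**Step 4: Adding the regular layer.** Use the $n$ constraints of $P$, keep $\sigma=e^{-\theta}$, and add the edges of $Q$ one at a time. Within each of the $2k$ maps, fix the order of the column endpoints and reveal each row endpoint uniformly among the unused slots. Except for the last $n^{3/4}$ edges of each map, every row has conditional probability at most $wn^{-3/4}$.

Consider a new edge in column $j$. Let $f\in[0,1]$ be the normalized rank of constraint $j$ on the solution space of the other constraints. If the edge goes to row $i$, then the new constraint agrees with the old one on $\{x_i=0\}$. So $\|\mathcal K\|$ increases by at most $f-f^{(i)}$. By (4), the expected increase is at most $wn^{-1/4}$.

Any change of a single entry changes $\|\mathcal K\|$ by at most one. Hence $Q$ adds only $o(n)$ in total, and passing from $P$ to $\bar P$ adds at most $e^{-c\mu}n$ in expectation. Restoring the absent rows adds $O(\sqrt n)$. ∎

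### A.2 Stability of the Random Matrix

**Lemma A.2.** *With probability $1-e^{-c\mu}-o(1)$, the matrix $H$ has both of the following properties.*

1. *For a set $E$ of columns of density $\alpha$, we have $\mathbb E\,\kappa(H,E)=m-\mathbb E\operatorname{rank}H[\cdot,E]\le e^{-c\mu}n$.*
2. *Let $V=\mathbb F^m$. Let $W$ be spanned by a random set of unit vectors and $U$ by a random set of columns of $H$, both of density $p_*$. Then $(W,U)$ is $(c,e^{-c\mu})$-stable.*

*Proof.* For part 1, apply Proposition A.1 with $V=W=\mathbb F$, where $U=0$ with probability $\alpha$ and $U=V$ otherwise. This pair is $(1,0)$-stable, and $\mathcal K(H)$ is the left kernel of $H[\cdot,E]$. Markov's inequality gives the claim.

For part 2, we first bound the ranks of submatrices. Let $E$ have density $p_*$, so that $|E|=(\chi+o(1))m$ with high probability. For $I\subseteq[m]$, put
$$h_I=\min\{|I|,m-|I|\},\qquad r_I=\big\lceil\tfrac{1-\chi}2h_I+\delta_1m\big\rceil,$$
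where $\delta_1=e^{-c'\mu}$ for a small constant $c'$. If $|I|$ is within $(1-\chi)m/4$ of $|E|$, then $h_I\ge(1-\chi)m/2$. So in all cases $\big||I|-|E|\big|+r_I\ge cm$.

Given $Q$, the entries of $P+Q$ are independent, and each takes either value with probability at most $e^{-\mu/(2m)}$. Such a vector lies in a fixed subspace of codimension $d$ with probability at most $e^{-\mu d/(2m)}$, because $d$ of its coordinates are determined by the others (Odlyzko, 1988).

If $(P+Q)[I,E]$ has rank at most $\min\{|I|,|E|\}-r_I$, then $r_I$ of its longer lines (rows or columns) lie in the span of the others. That span has codimension at least $cm$. This event therefore has probability at most $\binom n{r_I}e^{-c\mu r_I}$.

For a given value of $h_I$, the number of sets $I$ times $\binom n{r_I}$ is $\exp(O(r_I\log(1/\delta_1)))$. For small $c'$, a union bound shows that with probability $1-o(1)$,
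$$\operatorname{rank}(P+Q)[I,E]\ge\min\{|I|,|E|\}-r_I\qquad\text{for all }I. \tag{8}$$
By Markov's inequality, we may fix $H$ such that part 1 holds, at most $e^{-c\mu}n$ edges were deleted, and (8) holds with probability $1-o(1)$ over $E$.

Now let $S\subseteq\mathbb F^m$. Choose a set $J$ of $\dim S$ coordinates such that $S$ is the graph of a linear map $R:\mathbb F^J\to\mathbb F^{J^c}$. Put $\rho=\operatorname{rank}R/m$ and $h=\min\{\|S\|,1-\|S\|\}$. We prove three estimates.

*First estimate.* If $W$ is spanned by the coordinates in $G$, then
$$\dim(S\cap W)=|J\cap G|-\operatorname{rank}R[J^c\setminus G,\,J\cap G].$$
Keeping each column, or each row, with probability $f$ retains at least an $f$ fraction of the rank in expectation. Hence
$$a(S)\le p_*\|S\|-p_*(1-p_*)\rho. \tag{9}$$

*Second estimate.* The expected rank of a random set of columns of $H$ modulo $S$ is concave in the density, by the calculation in (2). At density $\alpha$ it is at least $m-\dim S-e^{-c\mu}n$. At density $p_*=\chi\alpha$ it is therefore at least $\chi$ times this amount. Since $\mathbb E\dim U\le\chi m$,
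$$\mathbb E\|S\cap U\|\le\chi\|S\|+e^{-c\mu}. \tag{10}$$

*Third estimate.* The space $S\cap\mathbb F^J$ has codimension $\rho m$ in $S$, and $\dim(\mathbb F^J\cap U)\le|E|-\operatorname{rank}H[J^c,E]$. Moreover,
$$(\chi m-|J^c|)^+=\chi|J|-\min\{\chi|J|,(1-\chi)|J^c|\},$$
and $\chi>1/2$. Together with (8), these give
$$\mathbb E\|S\cap U\|\le\chi\|S\|-\tfrac{1-\chi}2h+\rho+e^{-c\mu}. \tag{11}$$

Recall that $b(S)=\|S\|-\mathbb E\|S\cap U\|$ and $1-\chi=\alpha p_*$. Combining (9) with (10) and with (11),
$$b(S)-\alpha a(S)\ge\max\Big\{\alpha p_*(1-p_*)\rho,\ \tfrac{1-\chi}2h-\rho\Big\}-e^{-c\mu}\ge ch-e^{-c\mu}.$$
Finally, $a(V)=p_*\ge p$. ∎

*Proof of Lemma 3.5(a).* Fix $H_1$ satisfying Lemma A.2. Let $W_i$ be the space of vectors supported on the erased part of column $i$ of $B$. Let $E_j$ be the erased part of column $j$ of $A$, and let $U_j$ be the column space of $H_1[\cdot,E_j]$.

The equation $H_1A=BH_2$ has a solution $A$ on the erased set exactly when the columns of $B$ form an element of $\mathcal K(H_2)$. Therefore
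$$\kappa(M,E)=\dim\mathcal K(H_2)+\sum_j\kappa(H_1,E_j).$$
By Proposition A.1, Lemma A.2 and $p_*<\alpha$, the expectation over $H_2$ and $E$ is at most $(e^{-c\mu}+o(1))N$. Markov's inequality over $H_2$ finishes the proof. ∎

## Appendix B. Proofs for Small Bottlenecks

We use the standard fact that a graph with at most $N$ vertices and maximum degree $\Delta$ has at most $N(e\Delta)^j$ connected vertex sets of size $j$.

### B.1 Key Properties of the Near-Regular Matrix

Group the row strips of $Q$ into $r=k/6$ *classes* of six strips each, and do the same for the column strips.

**Lemma B.1.** *With probability $1-O(\delta)$, the following hold.*

1. *All rows of $H$ have weight at least $d_r$ and all columns have weight at least $d_c$, for fixed numbers with $d_r+d_c\ge w-O(\log w)$. Two distinct rows, or two distinct columns, share at most two ones.*
2. *If $|x|\le2\gamma n$, then $|H[R,\cdot]x|\ge|x|$ for every row class $R$. If $|y|\le2\gamma n$, then $|yH[\cdot,C]|\ge|y|$ for every column class $C$.*
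3. *Every $y\in\mathbb F^m$ satisfies $|yH|\ge\gamma^3|y|$.*

*Proof.* (1) Any $j\le6$ prescribed edges are present with probability at most $n^{-j}$ times a constant depending on $w$. So with probability $1-o(1)$, no set of at most five vertices spans more edges than it has vertices. This excludes $K_{2,3}$, and it shows that each vertex loses at most two edges to cancellation modulo 2. The weight bounds follow from the choice of $k$.

(2) Fix $x$ with $|x|=s\ge1$. The map for one strip is a fixed map, with fibres of size at most $w$, composed with a uniform permutation.

An $s$-set with prescribed parities on the fibres consists of one element from each odd fibre and at most $s/2$ pairs inside fibres. There are at most $w^s(2enw/s)^{s/2}$ such sets. Dividing by $\binom ns\ge(n/s)^s$, the strip's map contributes a prescribed vector with probability at most $(2ew^3s/n)^{s/2}$.

Condition on all edges except those of the six maps of class $R$. There are at most $(en/s)^{2s}$ choices of $x$ together with a target vector of weight below $s$. So the failure probability for size $s$ is at most $(O(w^9)s/n)^s$. The sum over $s\le2\gamma n$ and over classes is $o(1)$. The argument for $y$ is the same.

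(3) For $|y|\le\gamma n$, use part 2. Now let $|y|=\sigma m>\gamma n$. Given $Q$, the entries of $y(P+Q)$ are independent, and each takes either value with probability at most $e^{-\phi(\sigma)}$, where
$$\phi(\sigma)=\log\frac{2}{1+e^{-2\mu\sigma}}.$$
For $\sigma\ge\gamma$, the binary entropy satisfies $h(\sigma)\le\psi(\sigma):=\min\{\log2,\ \sigma\log(e/\gamma)\}$.

The function $\phi$ is concave and increasing, with $\phi(0)=0$. For large $K$, it is at least $\frac{1+\alpha}2\log2$ at the corner of $\psi$. Hence $\phi\ge\frac{1+\alpha}2\psi$. The expected number of $y$ of this weight with $|y(P+Q)|\le\gamma^2n$ is thus at most
$$\exp\Big(n\big[h(\gamma^2)-\tfrac{1-\alpha}2\psi(\gamma)\big]\Big)=e^{-\Omega(n)}.$$
With probability $1-O(\delta)$, at most $\delta n$ edges are deleted from $P$. Then $|yH|\ge(\gamma^2-\delta)n\ge\gamma^3|y|$. ∎

Assume from now on that $H_1$ and $H_2$ satisfy Lemmas A.2 and B.1. By part 3 they have full row rank, and hence so do $M$ and $M'$. Call a row or column of an array *heavy* if its weight exceeds $\gamma n$.

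### B.2 Proof of Lemma 3.5(c)

Let $z=(TH_2,H_1T)$ be a light boundary. By Lemma B.1(3), $|T|\le\eta N/\gamma^3\le\gamma^2n^2/2$.

Join two positions of $T$ if the corresponding checks share a qubit. This graph has degree at most $w^2$. The components of $T$ give boundaries with disjoint supports. It therefore suffices to bound the expected number of connected $T$, of size $s\le\gamma^2n^2/2$, whose boundary is supported on $E$.

At most $(s/\gamma n)^2\le s/2$ entries of $T$ lie in both a heavy row and a heavy column. Applying Lemma B.1(2) to the other rows and columns, and summing over classes, gives $|z|\ge rs/2$.

Let $s_0=\lceil4w/r\rceil=O(1)$. For $s\ge s_0$ we obtain $|z|\ge w+rs/4$. For $s<s_0$, apply Lemma B.1(1) to one nonzero row and one nonzero column of $T$. This gives
$$|z|\ge d_r+d_c-4s_0\ge w-O(\log w).$$
With $f=q+3\xi$, the expected number is at most
$$Ns_0(ew^2)^{s_0}f^{\,w-O(\log w)}+Nf^w\sum_{s\ge s_0}\big(ew^2f^{r/4}\big)^s\le w^{O(1)}q^wN.\qquad∎$$

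### B.3 Proof of Lemma 3.5(b)

**Very small cycles are boundaries.** This step is the distance argument of Tillich and Zémor (2014). Let $(A,B)$ be a cycle of weight below $\gamma n$, and let $X$ index the nonzero rows of $A$. By Lemma B.1(2), $H_1[\cdot,X]$ has a left inverse $L$. Let $T$ equal $LB$ on the rows in $X$ and zero elsewhere. Then $A=TH_2$ and $BH_2=H_1TH_2$. Since $H_2$ has full row rank, $B=H_1T$.

Join two qubits if they share a check of $M$. The resulting graph $\Gamma$ has degree at most $w^2$, and the components of a cycle in $\Gamma$ are cycles. It remains to exclude connected cycles of weight $s\in[\gamma n,\eta N]$.

**Counting connected cycles.** Couple $E$ inside a set $E'$ of density $\alpha$. By Lemma A.2(1) and McDiarmid's inequality, with probability $1-e^{-\Omega(n)}$ every column $j$ of $A$ satisfies $\kappa(H_1,E'_j)\le2\delta n$. Fix such an $E'$.

We claim that $E'$ supports at most $N\exp(O(s\log w/w))$ connected cycles of weight $s$. Let $z=(A,B)$ be one, and put $Y=H_1A=BH_2$. We specify $z$ in four stages.

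1. *A net.* Each qubit of $z$ lies in at least $r$ checks, and each of these contains another qubit of $z$. Two qubits share at most two checks. So $\Gamma[z]$ has minimum degree at least $r/2$.

   Take a maximal subset of $z$ whose pairwise distances in $\Gamma[z]$ are at least 3. It has at most $2s/r$ elements and is connected in $\Gamma^5$. Hence it has $N\exp(O(s\log w/w))$ possible values. Its radius-2 neighborhood contains $z$ and has at most $w^5s$ elements.

2. *Two samples.* Choose a column class $C$ of $H_2$ with $|A[\cdot,C]|\le s/r$, and a row class $R$ of $H_1$ with $|B[R,\cdot]|\le s/r$. Specify the two classes, and specify the two subarrays inside the neighborhood from stage 1. There are $\exp(O(s\log w/w))$ choices. They determine $Y[\cdot,C]$ and $Y[R,\cdot]$.

3. *The non-heavy lines.* Specify the set $I$ of heavy rows of $B$ and the set $J$ of heavy columns of $A$. Since $|I|+|J|\le s/(\gamma n)$, there are $e^{o(s)}$ choices.

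   By Lemma B.1(2), $Y[\cdot,C]$ determines every row of $B$ outside $I$. Likewise, $Y[R,\cdot]$ determines every column of $A$ outside $J$. Thus $Y$ is known outside $I\times J$.

4. *The heavy lines.* Specify $Y$ on $I\times J$. This takes $|I||J|\le2\eta s/\gamma^2$ bits. Now $Y$ determines $B$, because $H_2$ has full row rank. Each heavy column of $A$ has at most $2^{2\delta n}$ possible values, for a total of at most $2^{2\delta s/\gamma}$.

Both exponents in stage 4 are $O(s/w)$, which proves the claim.

**Thinning.** Given $E'$, each of its elements lies in $E$ independently with probability $(p_*+3\xi)/\alpha\le e^{-c}$. The probability that $E$ supports a connected cycle of weight in $[\gamma n,\eta N]$ is therefore at most
$$\sum_{s\ge\gamma n}N\exp\big(O(s\log w/w)-cs\big)=e^{-\Omega(n)}.\qquad∎$$
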